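\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\ba}{\backslash}
\newcommand{\cocl}{\cl^*}
\newcommand{\PP}{\mathbb{P}}
\setenumerate{label=\rm(\roman*)}

\title{Excluded minors are fragile: eliminating the gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroids, excluded minors, partial fields, stabilizers, fragility}

\begin{document}

\begin{abstract}
Let $M$ be an excluded minor for representability over a partial field $\PP$, and suppose that $M\ba a,b$ is $3$-connected and has a minor $N$ that is a non-binary $3$-connected strong $\PP$-stabilizer. Brettell, Oxley, Semple, and Whittle proved a theorem that locates $N$-essential elements when $|E(M)|\ge |E(N)|+11$ and $M\ba a,b$ fails to be $N$-fragile because of a ``Type~I gadget''. We give a short proof of a stronger statement: no such gadget exists once $|E(M)|\ge |E(N)|+10$. The argument extends to the other two types of gadget, and shows that $M\ba a,b$ is $N$-fragile whenever $|E(M)|\ge |E(N)|+10$.
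\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Brettell, Oxley, Semple, and Whittle~\cite{BOSW23}, in a stronger form. That theorem is one of the tools used in~\cite{BOSW23b} to show that the excluded minors for the $2$-regular and $3$-regular matroids have at most $15$ elements. The wider programme is described in the introductions to \cite{BCOSW20,BOSW23b}, and the terms that we need are defined in Section~\ref{pre}.

Let $M$ be an excluded minor for representability over a partial field, and let $N$ be a non-binary $3$-connected strong stabilizer. Suppose that $M\ba a,b$ is $3$-connected and has an $N$-minor, but is not $N$-fragile. Two results describe this situation.
\begin{enumerate}
\item Brettell, Clark, Oxley, Semple, and Whittle~\cite{BCOSW20} showed that, if $|E(M)|\ge |E(N)|+10$, then the $N$-flexible elements of $M\ba a,b$ lie in a configuration of at most five elements. This configuration, called a gadget in~\cite{BOSW23}, has one of three types.
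\item The main theorem of~\cite{BOSW23} says that, if the gadget is Type~I, $M$ has no triads, and $|E(M)|\ge |E(N)|+11$, then all but two elements of a certain basis are $N$-essential in $M\ba a,b,u$ or in $M\ba a,b/u$, where $u$ is a particular element of the gadget.
\end{enumerate}

The proof of (ii) applies (i) to further pairs of elements, and then works through the many ways in which the resulting gadgets can overlap. Its authors offer (ii) as a substitute for the statement that $M\ba a,b$ is always $N$-fragile, which they leave open. For the $2$-regular and $3$-regular matroids, they obtain fragility in~\cite{BOSW23b} by combining (ii) with a structure theorem for the relevant fragile matroids.

Our main result, Theorem~\ref{main}, is that a Type~I gadget forces $|E(M)|\le |E(N)|+9$. Thus (ii) holds because its hypotheses are never met, and this remains so if triads are allowed and $11$ is replaced by $10$. In Section~\ref{final}, we dispose of the other two types as well, and so prove the fragility statement in general. We use no lemma from~\cite{BOSW23}. From~\cite{BCOSW20} we use only (i), which is needed in order to state (ii).

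The idea is to compare representations rather than gadgets. In the main case, the gadget supplies a triangle $\{b,x,y\}$, and the representations of $M\ba a$ and $M\ba u$ place $b$ at different points of the line through $x$ and $y$. But a proper minor of $M$ that retains the gadget is representable, and if it is sufficiently connected, then it forces these two points to coincide. A count shows that such a minor exists when $|E(M)|\ge |E(N)|+10$. The underlying method, in which representations of deletions are glued together and a certificate of non-representability is carried to a proper minor, comes from Geelen, Gerards, and Kapoor~\cite{GGK00} and Mayhew, Whittle, and van Zwam~\cite{MWvZ12}. What we add is the comparison with $M\ba u$, and the count.

\section{Preliminaries}\label{pre}

Our reference for notation and for standard facts is Oxley~\cite{Oxley11}. Throughout, $N$ is a $3$-connected matroid with at least four elements. For a basis $B$ of a matroid $Q$, we put $B^*=E(Q)-B$.

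\subsection*{Connectivity}

We write $\lambda_Q(X)=r_Q(X)+r_Q^*(X)-|X|$. An ordered set of at least three elements is a \emph{fan} if its consecutive triples are alternately triangles and triads. In a $3$-connected matroid with at least five elements, every triad is independent.

We use the following facts from \cite[Sections~7.1 and~8.3]{Oxley11}. A connected matroid with a $2$-separation $(X_1,X_2)$ is the $2$-sum of connected matroids on $X_1\cup p$ and $X_2\cup p$, of ranks $r(X_1)$ and $r(X_2)$. Each part is isomorphic to a minor of the $2$-sum, and its cocircuits that avoid $p$ are cocircuits of the $2$-sum. If a $2$-sum or parallel connection has an $N$-minor, then so does one of its parts.

\begin{lemma}\label{triad}
Let $\{x,y,v\}$ be an independent triad of a matroid $Q$. If $Q\ba v/x$ is $3$-connected and has at least four elements, then $Q$ is $3$-connected.
\end{lemma}

\begin{proof}
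The matroid $Q\ba v$ is a series extension of $Q\ba v/x$. So it is connected, and its only $2$-separation is $(\{x,y\},E(Q)-\{x,y,v\})$. Neither side of this separation spans $v$. As $v$ is not a loop or a coloop, $Q$ is connected. Suppose $(U\cup v,V)$ is a $2$-separation of $Q$, with $v\notin U$. Then $\lambda_{Q\ba v}(U)=1$ and $v\in\cl(U)$. But $U$ is either a singleton or a side of the $2$-separation of $Q\ba v$, so it does not span $v$, a contradiction.
\end{proof}

\subsection*{Minors and fragility}

An element $e$ of a matroid $Q$ is \emph{$N$-deletable} if $Q\ba e$ has an $N$-minor, and \emph{$N$-contractible} if $Q/e$ does. It is \emph{$N$-flexible} if it has both properties, and \emph{$N$-essential} if it has neither. A matroid with an $N$-minor and no $N$-flexible elements is \emph{$N$-fragile}. Given a basis $B$, the \emph{$(N,B)$-robust} elements are the $N$-contractible elements of $B$ and the $N$-deletable elements of $B^*$. They include all the $N$-flexible elements.

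Since $N$ is simple and cosimple, in any matroid with an $N$-minor, coloops and members of parallel pairs are $N$-deletable, and members of series pairs are $N$-contractible.

The next lemma is essentially due to Brettell and Semple \cite[Lemma~4.5]{BS14}. We prove it in the form that we need.

\begin{lemma}\label{span}
Let $e$ be an $N$-contractible element of a $3$-connected matroid $K$. If $\si(K/e)$ is not $3$-connected, then $e\in\cl_K(X)$ for some set $X\subseteq E(K)-e$ of $N$-flexible elements of $K$.
\end{lemma}

\begin{proof}
The matroid $K/e$ is connected and cosimple. As $\si(K/e)$ is not $3$-connected, $K/e$ is the $2$-sum, with basepoint $p$, of connected matroids $K_1$ and $K_2$ of rank at least two. We may assume that $K_2$ has an $N$-minor. Let $X$ consist of the elements of $E(K_1)-p$ that are neither in parallel nor in series with $p$. For $f\in X$, the element $p$ is not a loop or a coloop in $K_1\ba f$ or in $K_1/f$, so both $K/e\ba f$ and $K/e/f$ have $K_2$-minors. Hence $f$ is $N$-flexible in $K$.

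Since $r(K_1)\ge2$, some cocircuit of $K_1$ avoids $\cl_{K_1}(\{p\})$. As $K/e$ is cosimple, this cocircuit has at least three elements, and at most one of them is in series with $p$. So $|X|\ge2$, and therefore $\lambda_K(X)\ge2$. On the other hand, each element of $E(K_1)-(X\cup p)$ is in the closure or coclosure of $E(K_2)-p$ in $K/e$, so $\lambda_{K/e}(X)\le1$. It follows that $e\in\cl_K(X)$.
\end{proof}

\subsection*{Representation theory}

A \emph{partial field} $\PP$ consists of a commutative ring and a group $G$ of its units with $-1\in G$. Its elements are the members of $G\cup\{0\}$, and a \emph{scalar} is a member of $G$. Let $A$ be a $B\times B^*$ matrix. For a set $S$, we write $A[S]$ for the submatrix whose rows and columns have labels in $S$, and $A-S$ for the submatrix whose rows and columns have labels outside $S$. We say that $A$ \emph{represents} a matroid $Q$ with basis $B$ if, whenever $A[S]$ is square, $\det(A[S])$ is in $\PP$, and is non-zero precisely when $B\triangle S$ is a basis of $Q$. In that case, $A-S$ represents $Q/(S\cap B)\ba(S\cap B^*)$, and scaling or pivoting in $A$ gives another representation of $Q$ (see \cite[Section~2]{MWvZ12}).

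Let $N$ be $\PP$-representable. Then $N$ is a \emph{strong $\PP$-stabilizer}~\cite{GOVW98} if the following holds for every $3$-connected $\PP$-representable matroid $Q$, basis $B$ of $Q$, and minor $N'=Q/(B-S)\ba(B^*-S)$ isomorphic to $N$: each representation of $N'$ with row set $B\cap S$ extends to a representation of $Q$ with row set $B$, and the extension is unique up to scaling rows and columns. We apply this definition only through the following routine consequence.

\begin{lemma}\label{extend}
Let $N$ be a strong $\PP$-stabilizer, and let $Q$ be a $\PP$-representable matroid with a spanning restriction $Q'$ that is $3$-connected and has an $N$-minor. Then every representation $A'$ of $Q'$ extends to a representation of $Q$, and each new column is unique up to a scalar multiple.
\end{lemma}

\begin{proof}
Loops and parallel copies of existing elements can always be added, and their columns are unique up to scalars. So we may assume that $Q$ is simple. Then $Q$ is $3$-connected, since it has a spanning $3$-connected restriction. After pivots in $A'$, which we undo at the end, a submatrix of $A'$ represents an $N$-minor. Extend this submatrix to a representation of $Q$. As $N$ stabilizes $Q'$, we can scale this representation so that it extends $A'$. As $N$ stabilizes $Q$, any two extensions of $A'$ differ by a scaling, and this scaling fixes $A'$. Since $Q'$ is connected, it multiplies all rows by the same scalar. So corresponding new columns are proportional.
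\end{proof}

\subsection*{Certifying non-representability}

Let $B$ be a basis of a matroid $M$, let $a$ and $b$ be distinct elements of $B^*$, and let $A$ be a $B\times B^*$ matrix. We call $A$ a \emph{companion matrix} for $M$ if $A-a$ represents $M\ba a$ and $A-b$ represents $M\ba b$. A set $S$ \emph{incriminates} $(M,A)$ if $A[S]$ is square and its determinant shows that $A$ does not represent $M$. That is, $\det(A[S])$ is not in $\PP$, or is zero although $B\triangle S$ is a basis, or is non-zero although $B\triangle S$ is dependent.

\subsection*{Gadgets}

The symbol $(\spadesuit)$ marks statements made under the following hypotheses.
\begin{itemize}[label=$(\spadesuit)$]
\item The matroid $M$ is an excluded minor for representability over a partial field $\PP$, the matroid $N$ is a non-binary $3$-connected strong $\PP$-stabilizer, and $a,b$ are distinct elements of $M$ such that $M\ba a,b$ is $3$-connected and has an $N$-minor.
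\end{itemize}

The next theorem is the setting for the main theorem of~\cite{BOSW23}, where it is recorded as Theorem~2.17. We omit the conclusions that we do not use.

\begin{theorem}[{\cite[Theorem~6.7]{BCOSW20}}]\label{gadget}
$(\spadesuit)$ Suppose that $|E(M)|\ge |E(N)|+10$ and that $M\ba a,b$ is not $N$-fragile. Then $M$ has a basis $B$ avoiding $\{a,b\}$, a $B\times B^*$ companion matrix $A$, and distinct elements $x,y\in B$ and $u\in B^*-\{a,b\}$ such that
\begin{enumerate}[label=\rm(\alph*)]
\item $\{x,y,a,b\}$ incriminates $(M,A)$;
\item $\co(M\ba a,b,u)$ is $3$-connected and has an $N$-minor, and $\{u,x,y\}$ is the only triad of $M\ba a,b$ that contains $u$;
\item $\{x,y,u,a,b\}$ is a cocircuit of $M$, and $\{d,x,y\}$ is a triangle of $M$ for some $d\in\{a,b\}$; and
\item the $(N,B)$-robust elements of $M\ba a,b$ all lie in
\begin{enumerate}[label=\rm(\Roman*)]
\item the set $\{u,x,y\}$, or
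\item a fan $(z,u,x,y)$ of $M\ba a,b$, or
\item a fan $(w,z,x,u,y)$ of $M\ba a,b$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Following~\cite{BOSW23}, we call this configuration the \emph{gadget} for $\{a,b\}$. It is \emph{Type~I} when the $(N,B)$-robust elements all lie in $\{u,x,y\}$.

\section{Gadgets in almost-fragile minors}

We now prove Theorem~\ref{main}. Since we may interchange $a$ and $b$, nothing is lost by working under the following hypotheses.
\begin{itemize}[label=$(\clubsuit)$]
\item The hypotheses $(\spadesuit)$ hold, and $B$, $A$, $x$, $y$, and $u$ are as in Theorem~\ref{gadget}(a)--(c), with $\{b,x,y\}$ a triangle.
\end{itemize}
Define
\[
K=M\ba a,b,u/x
\qquad\text{and}\qquad
L_v=E(K)\cap\cl_M(\{x,y,v\})\quad\text{for } v\in\{a,u\}.
\]
By (b), the only series pair of $M\ba a,b,u$ is $\{x,y\}$, so $K$ is $3$-connected and has an $N$-minor. Each $L_v$ is a flat of $K$ that contains $y$ and has rank at most two. Note also that the triad $\{u,x,y\}$ of $M\ba a,b$ is independent.

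The first lemma contains the comparison of representations.

\begin{lemma}\label{minimal}
$(\clubsuit)$ Let $e\in E(K)-y$.
\begin{enumerate}
\item If $e$ is $N$-deletable in $K$, then $K\ba e$ is not $3$-connected.
\item If $e$ is $N$-contractible in $K$ and $e\notin L_a\cup L_u$, then $\si(K/e)$ is not $3$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, let $K_0=K\ba e$ and $C=\emptyset$. If (ii) fails, let $K_0$ be a simplification of $K/e$ that retains $y$, and let $C=\{e\}$. In both cases, $K_0=K/C\ba D$ for some set $D$, the matroid $K_0$ is $3$-connected with an $N$-minor, and $r(K_0)+|C|=r(K)=r(M)-1$.

Let $M_0=M/C\ba D$. This is a proper minor of $M$, so it is $\PP$-representable. Since $|C|\le1$ and $C$ avoids $L_a\cup L_u$, we have
\begin{equation}\label{same}
M_0|\{x,y,b,v\}=M|\{x,y,b,v\}\quad\text{for each } v\in\{a,u\}.
\end{equation}

\begin{claim}\label{conn}
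The matroid $M_0\ba a,b$ is $3$-connected. If $a\notin\cl_M(\{x,y\})$, then so are $M\ba b,u$ and $M_0\ba b,u$.
\end{claim}

\begin{subproof}
The set $H=E(K)-y$ is the hyperplane of $M$ complementary to the cocircuit $\{x,y,u,a,b\}$. As $y$ is not a coloop of $K_0$,
\[
r_M(H-D)\ge r_K(H-D)=r(K_0)+|C|=r(M)-1.
\]
So $H-D$ spans $H$, and $\{x,y,u,a,b\}$ is also a cocircuit of $M_0$. Thus $\{x,y,u\}$ is a triad of $M_0\ba a,b$, and $\{x,y,a\}$ is a triad of both $M\ba b,u$ and $M_0\ba b,u$. By~\eqref{same}, the first triad is independent, and the other two are independent when $a\notin\cl_M(\{x,y\})$. Now apply Lemma~\ref{triad}.
\end{subproof}

Each matroid in~\ref{conn} has $K_0$ as a minor, and so has an $N$-minor. Take a basis of $K_0$ containing $y$, and add $C\cup x$ to it. The result is a basis $B_1$ of $M$ that contains $C\cup\{x,y\}$ and avoids $D\cup\{a,b,u\}$. Pivot in $A$ to exchange the elements of $B-B_1$ with those of $B_1-B$, and call the resulting matrix $A_1$. No pivot is in a row or column labelled by $x$, $y$, $a$, $b$, or $u$. So $A_1$ is a companion matrix for $M$, and any column of $A$ that is zero outside rows $x$ and $y$ is left unchanged. Let $A_0=A_1-(C\cup D)$.

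\begin{claim}\label{rep}
The matrix $A_0$ represents $M_0$.
\end{claim}

\begin{subproof}
We know that $A_0-a$ represents $M_0\ba a$ and that $A_0-b$ represents $M_0\ba b$. By~\ref{conn} and Lemma~\ref{extend}, the representation $A_0-\{a,b\}$ of $M_0\ba a,b$ extends to a representation of $M_0$. By the uniqueness in that lemma, applied to $M_0\ba b$ and to $M_0\ba a$, the two new columns are scalar multiples of the corresponding columns of $A_0$.
\end{subproof}

Suppose that $a\in\cl_M(\{x,y\})$. Then columns $a$ and $b$ of $A$ are zero outside rows $x$ and $y$, so $A[\{x,y,a,b\}]=A_0[\{x,y,a,b\}]$. By~\ref{rep} and~\eqref{same}, the determinant of this matrix is in $\PP$, and it is non-zero precisely when $\{a,b\}$ is independent in $M$; that is, precisely when $B\triangle\{x,y,a,b\}$ is a basis of $M$. This contradicts the fact that $\{x,y,a,b\}$ incriminates $(M,A)$.

So $a\notin\cl_M(\{x,y\})$, and both $M\ba b,u$ and $M_0\ba b,u$ are $3$-connected. As $M\ba u$ is $\PP$-representable, Lemma~\ref{extend} extends the representation $A_1-\{b,u\}$ of $M\ba b,u$ to a representation $R$ of $M\ba u$. Now $R-(C\cup D)$ and $A_0-u$ both represent $M_0\ba u$, and they agree outside column~$b$. By Lemma~\ref{extend}, their columns labelled $b$ are proportional. Since $\{b,x,y\}$ is a triangle, column~$b$ is zero outside rows $x$ and $y$ in each of $R$ and $A_1$. So these two columns are also proportional, and hence $A_1-u$ represents $M\ba u$. Undoing the pivots, we see that $A-u$ represents $M\ba u$. As $u\in B^*-\{a,b\}$, this again contradicts the fact that $\{x,y,a,b\}$ incriminates $(M,A)$.
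\end{proof}

It remains to count. Let $Z$ consist of $y$ and the $N$-contractible elements of $K$, and let $F$ consist of $y$ and the $N$-flexible elements of $K$. Thus $F\subseteq Z$.

\begin{lemma}\label{count}
$(\clubsuit)$ The following hold.
\begin{enumerate}
\item If $e\in Z-(L_a\cup L_u)$, then $e\in\cl_K(F-e)$.
\item If $|F|\le2$, then $|Z\cap(L_a\cup L_u)|\le3$.
\item If $r_K(Z)\le3$, $r_K^*(Z)\le3$, and $r_K^*(F)\le2$, then $|E(M)|\le |E(N)|+9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{minimal}(ii) and~\ref{span}.

For (ii), suppose that $(Z\cap L_v)-y$ contains distinct elements $e$ and $f$, for some $v\in\{a,u\}$. Then $\{e,f,y\}$ is a triangle of $K$. Since $K/e$ has an $N$-minor and has $f$ in a parallel pair, $f$ is $N$-deletable. By symmetry, so is $e$. Hence $\{e,f,y\}\subseteq F$, a contradiction. So each of $L_a$ and $L_u$ contains at most one element of $Z-y$.

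For (iii), write $N\cong K/C\ba D$, with $C$ independent and $D$ coindependent. As $C\subseteq Z$, we have $|C|\le3$. Let $e\in D-y$. By Lemma~\ref{minimal}(i), either $K\ba e$ has a series pair, or $\co(K\ba e)$ is not $3$-connected. In the first case, $e$ is in a triad with two $N$-contractible elements. In the second, $e\in\cocl_K(F)$ by the dual of Lemma~\ref{span}. Therefore $D\subseteq\cocl_K(Z)$.

Suppose that $|D|\ge3$. Then $r_K^*(Z)=3$ and $Z\subseteq\cocl_K(D)$. So each element of $Z$ is in $D$ or is a coloop of $K\ba D$, and in either case it is $N$-deletable. Thus $Z=F$, contradicting that $r_K^*(F)\le2$. Hence $|D|\le2$, and
\[
|E(M)|=|E(N)|+|C|+|D|+4\le |E(N)|+9.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
$(\clubsuit)$ If every $N$-flexible element of $M\ba a,b$ is in $\{u,x,y\}$, then $|E(M)|\le |E(N)|+9$.
\end{theorem}

\begin{proof}
An element that is $N$-flexible in $K$ is $N$-flexible in $M\ba a,b$, so $F=\{y\}$. Then $Z\subseteq L_a\cup L_u$ by Lemma~\ref{count}(i), so $|Z|\le3$ by Lemma~\ref{count}(ii). The result follows from Lemma~\ref{count}(iii).
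\end{proof}

The main theorem of~\cite{BOSW23} is an immediate consequence.

\begin{corollary}[{\cite[Theorem~3.5]{BOSW23}}]\label{bosw}
$(\spadesuit)$ Suppose that $M$ has no triads, that $|E(M)|\ge |E(N)|+11$, and that $M\ba a,b$ is not $N$-fragile. Let $B$, $x$, $y$, and $u$ be as in Theorem~\ref{gadget}. If the gadget is Type~I, then each element of $B-\{x,y\}$ is $N$-essential in $M\ba a,b,u$ or in $M\ba a,b/u$.
\end{corollary}

\begin{proof}
Up to interchanging $a$ and $b$, the hypotheses $(\clubsuit)$ hold. If the gadget is Type~I, then the $N$-flexible elements of $M\ba a,b$, being $(N,B)$-robust, lie in $\{u,x,y\}$. So $|E(M)|\le |E(N)|+9$ by Theorem~\ref{main}. Hence the gadget is not Type~I, and the statement holds vacuously.
\end{proof}

\section{Final remarks}\label{final}

It is asked in~\cite{BOSW23} whether $11$ can be lowered to $10$ in Corollary~\ref{bosw}, and the proof above shows that it can. Moreover, Lemmas~\ref{minimal} and~\ref{count} make no assumption about the type of the gadget. We close by using them to rule out the remaining types.

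\begin{theorem}\label{fragile}
$(\spadesuit)$ If $|E(M)|\ge |E(N)|+10$, then $M\ba a,b$ is $N$-fragile.
\end{theorem}

\begin{proof}
Suppose not. By Theorems~\ref{gadget} and~\ref{main}, we may assume that $(\clubsuit)$ holds, and that (II) or (III) of Theorem~\ref{gadget}(d) holds. In both cases $\{z,u,x\}$ is a triangle, so $L_u=\cl_K(\{y,z\})$. If $F\subseteq\{y,z\}$, then $\cl_K(F)\subseteq L_u$, and the three parts of Lemma~\ref{count} give, in turn, $Z\subseteq L_a\cup L_u$, then $|Z|\le3$, and then a contradiction.

So (III) holds and $w\in F\subseteq T$, where $T=\{w,z,y\}$. Cocircuit elimination on the triads $\{w,z,x\}$ and $\{u,x,y\}$ shows that $\{w,z,u,y\}$ contains a cocircuit of $M\ba a,b$. So $T$ contains a cocircuit of $K$. As $K$ is $3$-connected, $T$ is an independent triad of $K$. In particular, $r_K^*(F)\le2$ and $w\notin\cl_K(\{y,z\})$. By Lemma~\ref{count}(i), we have $w\in L_a$, so $L_a=\cl_K(\{y,w\})$. A second application of Lemma~\ref{count}(i) gives $Z\subseteq\cl_K(T)$. Hence $r_K(Z)\le3$.

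Suppose that $Z-T$ contains distinct elements $e$ and $f$. In the connected matroid $K/e$, the set $T$ is a rank-$2$ cocircuit that spans $f$. So $K/e$ is the parallel connection, with basepoint $f$, of its restrictions to $T\cup f$ and $E(K/e)-T$. One of these restrictions has an $N$-minor, and hence so does their $2$-sum $K/e\ba f$. Then $f\in F-T$, a contradiction. Thus $|Z-T|\le1$, and so $r_K^*(Z)\le3$. Lemma~\ref{count}(iii) now gives $|E(M)|\le |E(N)|+9$, a final contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCOSW20}
N.~Brettell, B.~Clark, J.~Oxley, C.~Semple, and G.~Whittle,
Excluded minors are almost fragile,
\emph{J. Combin. Theory Ser. B} 140 (2020), 263--322.

\bibitem{BOSW23}
N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle,
Excluded minors are almost fragile II: essential elements,
\emph{J. Combin. Theory Ser. B} 163 (2023), 272--307. Theorem numbers refer to arXiv:2206.13036.

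\bibitem{BOSW23b}
N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle,
The excluded minors for $2$- and $3$-regular matroids,
arXiv:2206.15188.

\bibitem{BS14}
N.~Brettell and C.~Semple,
A splitter theorem relative to a fixed basis,
\emph{Ann. Comb.} 18 (2014), 1--20.

\bibitem{GGK00}
J.~F. Geelen, A.~M.~H. Gerards, and A.~Kapoor,
The excluded minors for $\mathrm{GF}(4)$-representable matroids,
\emph{J. Combin. Theory Ser. B} 79 (2000), 247--299.

\bibitem{GOVW98}
J.~Geelen, J.~Oxley, D.~Vertigan, and G.~Whittle,
Weak maps and stabilizers of classes of matroids,
\emph{Adv. in Appl. Math.} 21 (1998), 305--341.

\bibitem{MWvZ12}
D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam,
Stability, fragility, and Rota's Conjecture,
\emph{J. Combin. Theory Ser. B} 102 (2012), 760--783.

\bibitem{Oxley11}
J.~Oxley,
\emph{Matroid Theory}, second edition,
Oxford University Press, 2011.

\end{thebibliography}

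\end{document}
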